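\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Rs}{\mathscr{R}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\Ts}{\mathscr{T}}
\newcommand{\Zs}{\mathscr{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
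\DeclareMathOperator{\med}{med}

\begin{document}

\title[Non-monotone flow curves]{Viscous fluids with non-monotone flow curves -- existence of weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study incompressible viscous fluids whose rheology is given by a flow curve, that is, by a closed connected set of pairs of shear rate and shear stress. Neither monotonicity nor regularity of the curve is assumed. For such data the data-driven approach of Lienstromberg, Schiffer and Schubert provides \emph{relaxed} solutions. We prove that \emph{exact} weak solutions exist. In two dimensions this holds for every flow curve. In higher dimensions it holds whenever the shear rate is determined by the shear stress, which includes the S-shaped curves of discontinuous shear thickening. The result covers stationary and time-dependent flows with inertia, no-slip boundary conditions, large data and all growth exponents $p>2d/(d+2)$. The solutions obey the energy inequality and avoid the decreasing branches of the curve. Moreover, every monotone law inside the hysteresis region, such as the Maxwell construction, has a solution that is a weak limit of exact solutions. We show that this last statement fails for general curves in three dimensions.
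\end{abstract}

\maketitle

\section{Introduction}

Consider an incompressible fluid in a bounded open set $\Omega\subset\R^d$, $d\ge2$, with velocity $u$ and pressure $\pi$. Its strain rate $\eps$ and its viscous stress $\sigma$ take values in the space $Y$ of symmetric trace-free matrices. Whatever the material, these fields are subject to the \emph{differential constraints}
\begin{equation}\label{eq:NS}
\begin{cases}
\eps=\eps(u):=\tfrac12(\nabla u+\nabla u^T),\qquad \Div u=0,\\
\partial_tu+\Div(u\otimes u)-\Div\sigma+\nabla\pi=f,\\
u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0.
\end{cases}
\end{equation}
In the stationary problem the time derivative and the initial condition are absent. The material enters through a set $\D\subset Y\times Y$ of admissible strain-stress pairs. This article is concerned with the question whether \eqref{eq:NS} has a solution with $(\eps,\sigma)\in\D$ almost everywhere when $\D$ is not monotone.

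\subsection{Constitutive Laws and the Role of Monotonicity}
The set $\D$ is \emph{monotone} if $(\eps-\eps')\cdot(\sigma-\sigma')\ge0$ for any two of its points. This property underlies the theory of weak solutions initiated by \textsc{Ladyzhenskaya} \cite{Lad} and \textsc{Lions} \cite{Lions}. For stresses that grow like $|\eps|^{p-1}$, existence in the range $p>2d/(d+2)$ was proved in \cite{FMS} for stationary and in \cite{DRW} for time-dependent flows. Maximal monotone graphs are treated in \cite{BGMS09,BGMS12}, and other proofs are given in \cite{BDS,LSS2,SX}.

Many materials are modelled by relations that are not monotone. We write $s=|\eps|$ for the shear rate and $\tau=|\sigma|$ for the shear stress. Shear banding is associated with N-shaped curves \cite{Olm} such as
\begin{equation}\label{eq:N}
\tau=\frac{s}{1+s^2}+\mu s,\qquad 0<\mu<\tfrac18 .
\end{equation}
Discontinuous shear thickening is associated with S-shaped curves \cite{WC}, for which $s$ is a non-monotone function of $\tau$. An example of this shape, studied in \cite{LR,JMPT}, is
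\begin{equation}\label{eq:S}
s=\bigl(a(1+b\tau^2)^{n}+c\bigr)\tau,\qquad a,b>0,\quad n<-\tfrac12,\quad 0<c\ll1 .
\end{equation}
For such laws approximate solutions may oscillate, and their weak limits need not satisfy the constitutive relation. The usual remedy is to weaken the notion of solution, for instance to measure-valued solutions \cite{MNRR}.

\subsection{Flow Curves as Data Sets}
Building on \cite{KO,CMO}, \textsc{Lienstromberg}, \textsc{Schiffer} \& \textsc{Schubert} \cite{LSS} regard $\D$ as a data set. They minimise the distance of $(\eps,\sigma)$ to $\D$ under the stationary constraints and identify the relaxed functional. \textsc{Schiffer} \& \textsc{Xylander} \cite{SX} study the time-dependent functional. For monotone laws the zeros of the relaxed functional are the weak solutions \cite[Section 6]{LSS}. For non-monotone laws they are proposed in \cite{LSS} as a relaxed solution concept. This leaves two questions. Do exact solutions exist as well? If so, how are they related to the relaxed ones? We address both for the following data.

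\begin{definition}\label{def:curve}
A \emph{flow curve} with exponent $p\in(1,\infty)$ is a closed, connected and unbounded set $\Gamma\subset[0,\infty)^2$ that contains the origin and satisfies, for some $c_0,c_1>0$,
\begin{equation}\label{eq:growth}
c_0s^{p-1}-c_1\le\tau\le c_1(1+s^{p-1}),\qquad (s,\tau)\in\Gamma .
\end{equation}
It is \emph{monotone} if $(s-s')(\tau-\tau')\ge0$ for any two of its points. It is \emph{stress-controlled} if each section $\{s:(s,\tau)\in\Gamma\}$ is connected. The data set induced by a set $A\subset[0,\infty)^2$ is
\[
\D(A)=\{(s\omega,\tau\omega):(s,\tau)\in A,\ \omega\in Y,\ |\omega|=1\}.
\]
\end{definition}

Condition \eqref{eq:growth} corresponds to the $(p,q)$-coercivity of \cite{LSS}. A flow curve may have plateaus, jumps, loops and infinitely many folds. Monotone flow curves are stress-controlled, and so are graphs $s=\phi(\tau)$ such as \eqref{eq:S}. The failure of monotonicity is recorded by the open set
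\begin{equation}\label{eq:B}
\B=\bigl\{(s,\tau):\text{there are }(s',\tau'),(s'',\tau'')\in\Gamma\text{ with }s'<s<s''\text{ and }\tau'>\tau>\tau''\bigr\}.
\end{equation}
We call $\Rs=\overline{\B}\cup\Gamma$ the \emph{hysteresis region}. For \eqref{eq:N} and \eqref{eq:S}, the set $\B$ is the interior of the hysteresis loop, and $\Gamma\setminus\B$ consists of the two increasing branches.

\subsection{Mathematical Approach and Main Results}
By a \emph{solution for $A$} we mean a weak solution of \eqref{eq:NS} in the energy space that obeys the energy inequality and satisfies $(\eps,\sigma)\in\D(A)$ almost everywhere, cf.\ Definition \ref{def:sol}.

\begin{theorem}[Existence without monotonicity]\label{thm:main}
Let $\Omega\subset\R^d$ be open and bounded, and let $\Gamma$ be a flow curve with exponent $p>2d/(d+2)$. If $d\ge3$, assume that $\Gamma$ is stress-controlled. Then the following holds for both the stationary and the time-dependent problem, and for all $f$ and $u_0$ as in Subsection \ref{sec:spaces}.
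\begin{enumerate}[label=(\roman*)]
\item There is a solution for $\Gamma$, and even a solution for $\Gamma\setminus\B$.
\item For every monotone flow curve $G\subset\Rs$ there is a sequence of solutions for $\Gamma\setminus\B$ that converges weakly to a solution for $G$.
\end{enumerate}
\end{theorem}

In particular, the planar Navier--Stokes system with $\sigma=2\mu(|\eps|)\eps$ is solvable for every viscosity such that $s\mapsto 2\mu(s)s$ is continuous, non-negative, zero at zero and of growth \eqref{eq:growth}. We are not aware of an earlier large-data existence theorem in the energy class for \eqref{eq:NS} with \eqref{eq:N} or \eqref{eq:S}. In the language of \cite{LSS}, part (i) says that the \emph{unrelaxed} data-driven functional attains the value zero. Part (ii) applies to the Maxwell construction and to both sides of the hysteresis loop. We complement the theorem by two statements.
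\begin{itemize}
\item \textbf{Consistency requires monotonicity} (Corollary \ref{cor:consistency}): Let $\Gamma$ be as in Theorem \ref{thm:main}, with empty interior. The set of time-dependent solutions is weakly closed for all data if and only if $\Gamma$ is monotone. Otherwise some data admit infinitely many solutions.
\item \textbf{Rigidity in three dimensions} (Proposition \ref{prop:rigid}): For $d=3$ there is a smooth curve $\tau=\phi(s)$ for which part (ii) is false for every choice of $G$.
\end{itemize}
Thus the hypothesis for $d\ge3$ cannot be dropped in (ii). We do not know whether it can be dropped in (i). In particular, our result covers \eqref{eq:N} only for $d=2$.

The closest earlier results concern scalar forward-backward diffusion. Exact solutions were constructed by \textsc{H\"ollig} \cite{Hoellig} and \textsc{Zhang} \cite{Zhang} in one dimension, and by \textsc{Kim} \& \textsc{Yan} \cite{KY} in several dimensions, for regular data and fluxes of a prescribed shape. From \cite{Zhang,KY} we take the idea of solving a monotone substitute of the law and then adding oscillations inside the hysteresis loop. The oscillations of \cite{BMS} for power-law fluids are of a different nature. They act through the convective term, and for $p>2d/(d+2)$ they yield distributional solutions without a bound in the energy space.

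Convex integration \cite{DM,MS,Kir,DLS} usually works with localised perturbations that stay in an open set. Here there are two obstacles. First, $\D(\B)$ has positive codimension in $Y\times Y$, and the part of the domain where oscillations are needed is merely measurable. We replace openness by the fact that each point of $\B$ lies on a monotone curve in $\Rs$ which is strictly increasing there. After adding an oscillation, we assign to each point of the domain such a curve through the new state. Solving the resulting monotone problem removes all errors exactly.

Second, in the presence of inertia this monotone problem need not be uniquely solvable, and an approximate solution need not be close to an exact one. We therefore let the monotone law depend continuously on the flow, and we perturb all solutions at once. The combination of continuous selections with a fixed point theorem goes back to \cite{AC}. A max-min argument for the norm on these solution sets then takes the place of the points-of-continuity argument of \cite{Kir,DLS}.

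\subsection{Outline of the Paper}
Section \ref{sec:setting} fixes the setting and proves a div-curl lemma. Section \ref{sec:geometry} describes the hysteresis region. In Section \ref{sec:feedback} we solve \eqref{eq:NS} for monotone laws that depend on the flow, and in Section \ref{sec:osc} we modify such laws so that their solutions oscillate. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:consistency} contains the two complementary results.

\section{Functional Analytic Setting}\label{sec:setting}

\subsection{Function Spaces and Constraint Sets}\label{sec:spaces}
Throughout, $p>2d/(d+2)$ and $q=p/(p-1)$. Let $V$ and $H$ be the closures of the solenoidal fields of $C_c^\infty(\Omega;\R^d)$ in $W^1_p$ and in $L_2$, respectively. By Korn's inequality, $\|\eps(u)\|_{L_p}$ is an equivalent norm on $V$. The space $V$ embeds compactly into $L_m$ for some $m>2$.

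In the \emph{time-dependent case} we fix $T<\infty$ and set $Q=(0,T)\times\Omega$ and $X=L_p(0,T;V)$. The data are $f\in X'$ and $u_0\in H$. In the \emph{stationary case} we set $Q=\Omega$ and $X=V$, and we take $f\in X'$. We treat both cases together. In the stationary case one omits time derivatives, initial values, kinetic energies and $L_\infty(0,T;H)$-norms, and one uses Rellich's theorem in place of the Aubin--Lions lemma.

The \emph{phase space} is the uniformly convex space
\[
Z=L_p(Q;Y)\times L_q(Q;Y),\qquad \|z\|^2=\|\eps\|_{L_p}^2+\|\sigma\|_{L_q}^2\quad\text{for }z=(\eps,\sigma).
\]
We write $\Pi(z)=\eps\cdot\sigma$. For $M\in L_1(Q;\R^{d\times d})$, let $\Cs(M)$ be the set of all $z=(\eps(u),\sigma)\in Z$ with $u\in X$ and
\begin{equation}\label{eq:weak}
\int_Q-u\cdot\partial_t\varphi+(\sigma-M)\cdot\nabla\varphi=\langle f,\varphi\rangle+\int_\Omega u_0\cdot\varphi(0)
\end{equation}
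for all solenoidal $\varphi\in C_c^\infty([0,T)\times\Omega;\R^d)$. The velocity is determined by $z$. We denote the velocities of $z$ and $z_n$ by $u$ and $u_n$.

If $\Cs(M)$ is non-empty, it is a translate of the subspace $\E\subset Z$ obtained for $M=0$, $f=0$ and $u_0=0$. The velocity of $z\in\E$ satisfies $\partial_tu\in X'$ and is therefore an admissible test function. This gives
\begin{equation}\label{eq:E}
\int_Q\Pi(z)=-\tfrac12\|u(T)\|_H^2\le0,\qquad z\in\E .
\end{equation}
By Korn's inequality and the Hahn--Banach theorem,
\begin{equation}\label{eq:HB}
\text{each }h\in X'\text{ equals }\Div\Sigma\text{ in }X'\text{ for some }\Sigma\in L_q(Q;Y)\text{ with }\|\Sigma\|_{L_q}\le C\|h\|_{X'}.
\end{equation}
The Aubin--Lions lemma and interpolation provide an exponent $r>1$ with the following property.
\begin{equation}\label{eq:AL}
\begin{gathered}
\text{If }z_n\in\Cs(M_n),\ z_n\wto z\text{ in }Z,\text{ and }\sup_n\bigl(\|M_n\|_{L_1}+\|u_n\|_{L_\infty(0,T;H)}\bigr)<\infty,\\
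\text{then }u_n\to u\text{ in }L_{2r}(Q).
\end{gathered}
\end{equation}
We fix such an $r$ with $r<\min\{p,q\}$.

\begin{definition}\label{def:sol}
Let $A\subset[0,\infty)^2$ be closed. A \emph{solution for $A$} is a pair $z=(\eps(u),\sigma)\in\Cs(u\otimes u)$ with $u\in L_\infty(0,T;H)$ such that $z\in\D(A)$ almost everywhere and, for almost every $t$,
\begin{equation}\label{eq:energy}
\tfrac12\|u(t)\|_H^2+\int_0^t\!\!\int_\Omega\eps\cdot\sigma\le\tfrac12\|u_0\|_H^2+\int_0^t\langle f,u\rangle .
\end{equation}
In the stationary case, \eqref{eq:energy} stands for $\int_\Omega\eps\cdot\sigma\le\langle f,u\rangle$.
\end{definition}

\subsection{A Div-Curl Lemma}
For small $p$ the velocity cannot be used as a test function in \eqref{eq:weak}. The following form of compensated compactness \cite{Tar} is a substitute. Results of this type are known, see \cite{BDS,SX}. We give a proof along the lines of \cite{FM}.

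\begin{lemma}\label{lem:divcurl}
Let $M_n\to M$ in $L_r(Q)$, and let $z_n\in\Cs(M_n)$ converge weakly to $z$ in $Z$ and generate the Young measure $\nu$. Then $z\in\Cs(M)$ and $\langle\nu,\Pi\rangle=\Pi(z)$ almost everywhere.
\end{lemma}

\begin{proof}
\textbf{Step 1: Localisation.} The first assertion is clear. In the stationary case we regard all fields as constant in time. Put $w_n=u_n-u$, $\Sigma_n=\sigma_n-\sigma$ and $N_n=M-M_n$. With $\curl w=\nabla w-\nabla w^T$ we have
\begin{equation}\label{eq:curl}
\partial_t\curl w_n=\curl\Div(\Sigma_n+N_n),
\end{equation}
and $w_n\to0$ in $L_r(Q)$ by the Aubin--Lions lemma. Fix $\zeta\in C_c^\infty(Q)$, and regard $A_n=\zeta\nabla w_n$ and $B_n=\zeta\Sigma_n$ as functions on a large space-time torus with frequencies $(\varsigma,\xi)$.

Let $P$ be the Fourier multiplier whose symbol is the orthogonal projection of $\R^{d\times d}$ onto $\{a\otimes\xi:a\perp\xi\}$. For $\delta>0$, let $K$ be the multiplier with symbol $\delta|\xi|^2/(i\varsigma+\delta|\xi|^2)$. Both symbols are set to zero for $\xi=0$. These operators commute. By the Marcinkiewicz theorem \cite{Gra} they are bounded on $L_m$ for $1<m<\infty$, uniformly in $\delta$. Moreover,
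\begin{equation}\label{eq:K}
K^*K+(1-K)^*(1-K)=1,\qquad \langle Kh,(1-K)h\rangle=0\quad\text{for real }h\in L_2 .
\end{equation}
The second identity holds because the symbol of $(1-K)^*K$ is purely imaginary.

\textbf{Step 2: Two linear relations.} We claim that, for fixed $\delta$,
\begin{equation}\label{eq:rel}
(1-P)A_n\to0\qquad\text{and}\qquad\delta(1-K)PA_n+KPB_n\to0\qquad\text{in }L_r .
\end{equation}
The first relation follows from $A_n=\nabla(\zeta w_n)-w_n\otimes\nabla\zeta$ and $(1-P)\nabla(\zeta w_n)=\nabla^2\Delta^{-1}(w_n\cdot\nabla\zeta)$. Since $P$ annihilates the transposes of fields in its range, we also obtain $P(A_n^T)\to0$. Multiplying \eqref{eq:curl} by $\zeta$ gives
\[
\partial_t(A_n-A_n^T)-\curl\Div B_n=\curl\Div(\zeta N_n)+g_n+\Div h_n,\qquad g_n,h_n\wto0\text{ in }L_r .
\]
We apply $\delta(\partial_t-\delta\Delta)^{-1}P$ and use $P\curl\Div=\Delta P$. The right-hand side then tends to zero in $L_r$. Indeed, $N_n\to0$, and $(\partial_t-\delta\Delta)^{-1}$ composed with at most one spatial derivative is compact. This proves \eqref{eq:rel}.

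\textbf{Step 3: Passage to the limit.} By the decomposition lemma \cite[Lemma 2.15]{FM}, along a subsequence there are a $p$-equi-integrable sequence $\tilde A_n$ and a $q$-equi-integrable sequence $\tilde B_n$ that differ from $A_n$ and $B_n$ by null sequences in $L_r$. They satisfy \eqref{eq:rel}, and
\[
\langle\tilde A_n,\tilde B_n\rangle\to\int_Q\zeta^2\bigl(\langle\nu,\Pi\rangle-\Pi(z)\bigr).
\]
We have to show that this limit vanishes. For every $k>0$,
\[
|\langle h,\tilde B_n\rangle|\le k\|h\|_{L_1}+\|h\|_{L_p}\|\tilde B_n1_{\{|\tilde B_n|>k\}}\|_{L_q}.
\]
Hence $\langle h,\tilde B_n\rangle$ is small, uniformly in $n$, if $h$ is bounded in $L_p$ and small in $L_r$. The same is true for $\langle\tilde A_n,h\rangle$ if $h$ is bounded in $L_q$ and small in $L_r$.

Put $a_n=P\tilde A_n$, $b_n=P\tilde B_n$ and $e_n=\delta(1-K)a_n+Kb_n$. By \eqref{eq:rel} we have $e_n\to0$ in $L_r$, and it suffices to show $\langle a_n,b_n\rangle\to0$. If $p\le2$, then \eqref{eq:K} yields
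\[
\langle a_n,b_n\rangle=\langle\tilde A_n,K^*Kb_n\rangle+\delta^{-1}\langle(1-K)^*e_n,\tilde B_n\rangle .
\]
The last term tends to zero because $e_n$ is bounded in $L_p$. The function $K^*Kb_n$ is bounded in $L_q$ uniformly in $\delta$, and its $L_r$-norm is at most $C\delta+o(1)$. We conclude by letting $n\to\infty$ and then $\delta\to0$. If $p>2$, we write instead
\[
\langle a_n,b_n\rangle=\langle\tilde A_n,K^*e_n\rangle+\langle(1-K)^*(1-K)a_n,\tilde B_n\rangle .
\]
Now $e_n$ is bounded in $L_q$ and $\|(1-K)a_n\|_{L_r}\le C/\delta+o(1)$. We let $n\to\infty$ and then $\delta\to\infty$.
\end{proof}

\begin{corollary}\label{cor:divcurl}
In the situation of Lemma \ref{lem:divcurl} the following holds.
\begin{enumerate}[label=(\roman*)]
\item If $\Pi(z_n)\ge0$ for all $n$, then $\int_E\Pi(z)\le\liminf_n\int_E\Pi(z_n)$ for every measurable $E\subset Q$.
\item At almost every point at which $\nu$ is supported in a maximal monotone set $\M\subset Y\times Y$, we have $z\in\M$ and $\Pi(z'-z)=0$ for all $z'$ in the support of $\nu$.
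\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is the lower-semicontinuity property of Young measures. For $z''\in\M$ the function $\Pi(\cdot-z'')-\Pi$ is affine. Hence $\Pi(z-z'')=\langle\nu,\Pi(\cdot-z'')\rangle\ge0$, and maximality gives $z\in\M$. The choice $z''=z$ gives the last assertion.
\end{proof}

\section{Geometry of Flow Curves}\label{sec:geometry}

We use the coordinates $\ell=\tau+s$ and $y=\tau-s$. Since
\begin{equation}\label{eq:minty}
4(s-s')(\tau-\tau')=(\ell-\ell')^2-(y-y')^2,
\end{equation}
a monotone flow curve is the graph of a $1$-Lipschitz function $y=g(\ell)$ on $[0,\infty)$ with $g(0)=0$. For unit matrices $\omega,\omega'\in Y$ we have
\begin{equation}\label{eq:radial}
(s\omega-s'\omega')\cdot(\tau\omega-\tau'\omega')=(s-s')(\tau-\tau')+(s\tau'+s'\tau)(1-\omega\cdot\omega').
\end{equation}
Thus the data set induced by a monotone flow curve is monotone. It is maximal monotone, because $\eps+\sigma$ takes every value in $Y$ on it.

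\subsection{The Hysteresis Region}
For a flow curve $\Gamma$ and $\ell\ge0$ we define
\[
y_+(\ell)=\sup_{(\ell',y')\in\Gamma}\bigl(y'-|\ell-\ell'|\bigr),\qquad y_-(\ell)=\inf_{(\ell',y')\in\Gamma}\bigl(y'+|\ell-\ell'|\bigr).
\]

\begin{lemma}\label{lem:region}
The functions $y_\pm$ are $1$-Lipschitz and satisfy $-\ell\le y_-(\ell)\le y_+(\ell)\le\ell$. We have
\[
\B=\{y_-(\ell)<y<y_+(\ell)\},\qquad\Rs=\{y_-(\ell)\le y\le y_+(\ell)\}.
\]
If $y_-(\ell)=y_+(\ell)$, then the point $(\ell,y_+(\ell))$ belongs to $\Gamma\setminus\B$. Finally, \eqref{eq:growth} holds on $\Rs$.
\end{lemma}

\begin{proof}
The outer bounds follow from $|y'|\le\ell'$, and the Lipschitz bound is then clear. By connectedness, each line of constant $\ell\ge0$ contains a point of $\Gamma$. Every such point satisfies $y_-(\ell)\le y\le y_+(\ell)$. The two conditions $s'<s$ and $\tau'>\tau$ together are equivalent to $y'-y>|\ell-\ell'|$. This gives the description of $\B$, and that of $\Rs$ follows. On $\B$, the upper bound in \eqref{eq:growth} is inherited from the point $(s',\tau')$ in \eqref{eq:B} and the lower bound from $(s'',\tau'')$.
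\end{proof}

In particular, the graphs of $y_\pm$ are monotone flow curves in $\Rs$, and there are $c,C>0$ with
\begin{equation}\label{eq:coercive}
\Pi(z)\ge\max\{0,\ c(|\eps|^p+|\sigma|^q)-C\},\qquad z\in\D(\Rs).
\end{equation}
We measure distances in the $(s,\tau)$-plane in the maximum norm and set
\[
j(a)=\min\bigl\{1,\max\{\dist(a,\Gamma),\dist(a,\R^2\setminus\B)\}\bigr\}.
\]
The function $j$ is continuous and vanishes exactly on $\Gamma\setminus\B$. Let $e_1$ and $e_2$ be the directions of the $s$-axis and the $\tau$-axis.

\begin{lemma}[Segments in $\B$]\label{lem:segments}
Let $a\in\B$ and $0<\rho<j(a)$. Then $a+[-\rho,\rho]e_i\subset\B$ for $i=1$ or $i=2$. If $\Gamma$ is stress-controlled, this holds for $i=2$.
\end{lemma}

\begin{proof}
If $\dist(a,\R^2\setminus\B)>\rho$, there is nothing to prove. Otherwise, we translate the plane so that $a=0$, and then $\Gamma$ does not meet $[-\rho,\rho]^2$. Let $o\in\Gamma$ be the former origin. Both of its coordinates are negative. Consider the statements that $\Gamma$ contains a point with
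\[
\text{(U) }s<0,\ \tau>\rho;\quad\text{(L) }s<-\rho,\ \tau>0;\quad\text{(D) }s>0,\ \tau<-\rho;\quad\text{(R) }s>\rho,\ \tau<0 .
\]
If (U) and (D) hold, the vertical segment lies in $\B$. If (L) and (R) hold, the horizontal one does.

Since $a\in\B$, we know that (U) or (L) holds, and that (D) or (R) holds. The quadrant $\{s<\rho,\tau<\rho\}$ contains $o$ but not all of $\Gamma$. Hence $\Gamma$ meets its boundary, which gives (L) or (D). The quadrant $\{s>-\rho,\tau>-\rho\}$ contains points of $\Gamma$ by \eqref{eq:growth}, but it does not contain $o$. This gives (U) or (R). Consequently, if (U) or (D) fails, then both (L) and (R) hold.

Now let $\Gamma$ be stress-controlled. Its horizontal sections are non-empty, locally bounded intervals. As $\Gamma$ is closed, a vertical segment in the range of stresses that misses $\Gamma$ has all the corresponding sections on the same side. If (L) holds, then $\Gamma$ must therefore meet $\{s=-\rho,\tau>0\}$, and this implies (U). If (R) holds, comparison with $o$ shows that $\Gamma$ meets $\{s=\rho,\tau<0\}$, and this implies (D). So (U) and (D) always hold.
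\end{proof}

\subsection{A Foliation by Monotone Curves}
Let $G\subset\Rs$ be a monotone flow curve, given by $y=g(\ell)$, and let $\theta\in(0,1]$. For $\lambda\in\R$ we define
\[
g_\lambda(\ell)=\frac12\int_\R\med\bigl\{y_-(\ell),\ (1-\theta)g(\ell)+\theta(\lambda+\lambda'),\ y_+(\ell)\bigr\}\,e^{-|\lambda'|}\dd\lambda',
\]
where $\med$ is the median of three numbers. This function is continuous in $(\lambda,\ell)$ and $1$-Lipschitz in $\ell$. It lies between $y_-$ and $y_+$, and
\begin{equation}\label{eq:g0}
|g_0(\ell)-g(\ell)|\le\theta(1+\ell).
\end{equation}
Let $G_\lambda\subset\Rs$ be its graph. The set $\M_\lambda=\D(G_\lambda)$ is maximal monotone. It is described by the equation
\begin{equation}\label{eq:Mlambda}
\sigma-\eps=g_\lambda(|\sigma+\eps|)\frac{\sigma+\eps}{|\sigma+\eps|},
\end{equation}
whose right-hand side extends continuously by zero to $\sigma+\eps=0$.

\begin{lemma}\label{lem:foliation}
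\begin{enumerate}[label=(\roman*)]
\item Each $a\in\B$ lies on $G_\lambda$ for exactly one $\lambda=\Lambda(a)$, and $\Lambda\colon\B\to\R$ is continuous. Moreover, $j=0$ on $G_\lambda\setminus\B$.
\item If $z,z'\in\M_\lambda$, $z\in\D(\B)$ and $\Pi(z-z')=0$, then $z=z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $y_-(\ell)<y_+(\ell)$. Then $\lambda\mapsto g_\lambda(\ell)$ is strictly increasing with range $(y_-(\ell),y_+(\ell))$. Together with Lemma \ref{lem:region} this proves (i). For $\lambda'$ in an open interval, the median is given by its second entry near $\ell$, and it is thus $(1-\theta)$-Lipschitz there. It follows that $|g_\lambda(\ell')-g_\lambda(\ell)|<|\ell'-\ell|$ for all $\ell'\ne\ell$. In the situation of (ii), both terms on the right-hand side of \eqref{eq:radial} vanish. By \eqref{eq:minty} we get $(s,\tau)=(s',\tau')$. Since $s,\tau>0$ on $\B$, also $\omega=\omega'$.
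\end{proof}

We regard functions of $(s,\tau)$, such as $j$ and $\Lambda$, as functions of $z$ by setting $(s,\tau)=(|\eps|,|\sigma|)$. An \emph{observable} is a continuous map from $\D(\Rs)$ to a Banach space whose support is a compact subset of $\D(\B)$.

\section{Monotone Laws that Depend on the Flow}\label{sec:feedback}

In this section and the next, $G$ and $\theta$ are fixed. For $\lambda\in L_\infty(Q)$ we write $z\in\M_\lambda$ if $z(t,x)\in\M_{\lambda(t,x)}$ almost everywhere.

\subsection{Linear Constraints}

\begin{lemma}\label{lem:stokes}
Let $\lambda\in L_\infty(Q)$ and $z_*\in Z$. The set of all $z\in z_*+\E$ with $z\in\M_\lambda$ is non-empty and convex. It is bounded in terms of $\|z_*\|$, independently of $\lambda$. Any two of its elements satisfy $\Pi(z-z')=0$ almost everywhere.
\end{lemma}

\begin{proof}
Write $z_*=(\eps_*,\sigma_*)$. The operator
\[
X\ni w\longmapsto\bigl\{-\Div(\sigma-\sigma_*):\sigma\in L_q(Q;Y),\ (\eps_*+\eps(w),\sigma)\in\M_\lambda\bigr\}\subset X'
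\]
is induced by a measurable family of maximal monotone graphs that satisfy \eqref{eq:coercive}. It is therefore everywhere defined, bounded, coercive and maximal monotone, cf.\ \cite{CDD}. Its sum with the maximal monotone operator $\partial_t$ with zero initial condition is again maximal monotone and coercive, and hence surjective \cite[Chapter 32]{Zei}. A zero of this sum yields the required $z$.

The bound follows from $\int_Q\Pi(z-z_*)\le0$ and \eqref{eq:coercive}. For two elements $z,z'$, the function $\Pi(z-z')$ is non-negative and has non-positive integral by \eqref{eq:E}. So it vanishes. At almost every point, $\Pi(\cdot-z'')$ is then affine on the segment $[z,z']$ for each $z''\in\M_\lambda$, and thus non-negative there. By maximality, the segment lies in $\M_\lambda$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stability}
Let $M_n\to M$ in $L_r(Q)$, and let $z_n\in\Cs(M_n)$ satisfy $z_n\in\M_{\lambda_n}$ and $z_n\wto z$. Suppose that $\lambda_n\to\lambda$ in measure on a measurable set $E\subset Q$. Then $z\in\M_\lambda$ on $E$, and $\beta(z_n)\to\beta(z)$ in $L_1(E)$ for every observable $\beta$.
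\end{lemma}

\begin{proof}
We may assume that $z_n$ generates a Young measure $\nu$. By \eqref{eq:Mlambda}, $\nu$ is supported in $\M_\lambda$ almost everywhere in $E$. Corollary \ref{cor:divcurl}(ii) gives $z\in\M_\lambda$ and $\Pi(z'-z)=0$ for $z'$ in the support of $\nu$. By Lemma \ref{lem:foliation}(ii), either $z'=z$ or neither point lies in $\D(\B)$. In both cases $\beta(z')=\beta(z)$. Hence $\int_E\|\beta(z_n)-\beta(z)\|\to0$.
\end{proof}

\subsection{Fluids with Inertia}
By \eqref{eq:energy} and \eqref{eq:coercive}, the solutions for $\Rs$ are bounded in $Z$, and their velocities are bounded in $L_\infty(0,T;H)$. Let $\Zs$ be the weak closure of the set of these solutions. With the weak topology, $\Zs$ is a compact metrisable space. By \eqref{eq:AL} and Corollary \ref{cor:divcurl}(i), each $z\in\Zs$ belongs to $\Cs(u\otimes u)$ and satisfies \eqref{eq:energy}. Moreover, $z\mapsto u$ is continuous from $\Zs$ to $L_{2r}(Q)$. We denote its range by $\K$. This set is compact, and the topologies of $L_2$ and $L_{2r}$ agree on it.

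\begin{definition}
A \emph{feedback} is a continuous map $F\colon L_2(Q;\R^d)\to L_1(Q)$ whose range is bounded in $L_\infty(Q)$. Its \emph{solution set} is
\[
\Sol(F)=\{z\in\Zs:z\in\M_{F(u)}\}.
\]
\end{definition}

\begin{proposition}\label{prop:feedback}
For every feedback $F$, the set $\Sol(F)$ is non-empty and weakly compact.
\end{proposition}

\begin{proof}
Compactness follows from Lemma \ref{lem:stability}. For existence, choose a continuous $\chi\colon[0,\infty)\to[0,1]$ with compact support and $\chi(0)=1$. For $k\in\mathbb N$ put $M_k(v)=\chi(|v|/k)\,v\otimes v$. For $v\in V$, the function $M_k(v)\cdot\nabla v$ has the form $v\cdot\nabla h(|v|)$ with a bounded Lipschitz function $h$. By density of test fields we obtain
\begin{equation}\label{eq:neutral}
\int_\Omega M_k(v)\cdot\nabla v=0 .
\end{equation}

Fix $k$. There is $u_*\in X$ with $\partial_tu_*\in X'$ and $u_*(0)=u_0$, for example the solution of the $p$-Stokes system \cite{Lions}. By \eqref{eq:HB}, each set $\Cs(M_k(v))$ with $v\in L_2(Q;\R^d)$ therefore contains an element whose norm is bounded independently of $v$. Let $\Phi(v)$ be the set of velocities of those $z\in\Cs(M_k(v))$ that satisfy $z\in\M_{F(v)}$.

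By Lemma \ref{lem:stokes}, the sets $\Phi(v)$ are non-empty, convex and uniformly bounded in $X$. The time derivatives of their elements are uniformly bounded in $X'$. So these sets lie in one compact convex subset of $L_2(Q;\R^d)$. By Lemma \ref{lem:stability} the graph of $\Phi$ is closed. The Kakutani--Fan theorem yields a fixed point, that is, a pair $z_k\in\Cs(M_k(u_k))$ with $z_k\in\M_{F(u_k)}$.

Since $M_k(u_k)$ is bounded, we may test with $u_k$. By \eqref{eq:neutral} this gives \eqref{eq:energy} for $z_k$, and hence bounds that are independent of $k$. Along a subsequence we have $z_k\wto z$ and, by \eqref{eq:AL}, $u_k\to u$ in $L_{2r}$. Thus $M_k(u_k)\to u\otimes u$ in $L_r$. Lemma \ref{lem:stability} and Corollary \ref{cor:divcurl}(i) show that $z$ is a solution for $\Rs$ with $z\in\M_{F(u)}$.
\end{proof}

We cannot follow a single element of $\Sol(F)$ when $F$ is perturbed. Instead, we freeze the convective term and the law at an arbitrary $v\in\K$ and consider
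\[
\Ts(v)=\{\bar z\in\Cs(v\otimes v):\bar z\in\M_{F(v)}\}.
\]

\begin{lemma}\label{lem:T}
The sets $\Ts(v)$, $v\in\K$, are non-empty and uniformly bounded. Each $z\in\Sol(F)$ belongs to $\Ts(u)$. If $v_n\to v$ in $\K$ and $\bar z_n\in\Ts(v_n)$, then a subsequence of $\bar z_n$ converges weakly to an element of $\Ts(v)$. For every observable $\beta$, the function
\[
\beta[v]:=\beta(\bar z),\qquad\bar z\in\Ts(v),
\]
does not depend on the choice of $\bar z$, and $v\mapsto\beta[v]$ is continuous from $\K$ to $L_1(Q)$.
\end{lemma}

\begin{proof}
By the definition of $\K$, the set $\Cs(v\otimes v)$ contains an element of the bounded set $\Zs$. So the first assertion follows from Lemma \ref{lem:stokes}. The second is immediate. Independence of $\bar z$ follows from the last part of Lemma \ref{lem:stokes} and Lemma \ref{lem:foliation}(ii). The remaining assertions follow from Lemma \ref{lem:stability}.
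\end{proof}

\section{Oscillations inside the Hysteresis Region}\label{sec:osc}

\subsection{Laminates with a Continuous Dependence on the Amplitude}
Let $W\subset Y\times Y$ be the intersection of the closed unit ball with
\[
(Y\times\{0\})\cup(\{0\}\times Y)\quad\text{if }d=2,\qquad\qquad\{0\}\times Y\quad\text{if }d\ge3 .
\]
These directions belong to the characteristic cone of the differential constraints, cf.\ \cite[Section 2.2]{LSS}.

\begin{lemma}\label{lem:laminate}
There is $c_d>0$ with the following property. For every compact set $\mathscr A\subset L_1(Q;W)$ there are continuous functions $\phi_n\colon\R^d\times W\to[-1,1]$ such that the fields $h_n(b)=\phi_n(x,b)\,b$ satisfy, uniformly in $b\in\mathscr A$,
\[
\dist_Z(h_n(b),\E)\to0,\qquad h_n(b)\wto0\text{ in }Z,\qquad\int_Q|h_n(b)|^2\ge c_d\int_Q|b|^2-o(1).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Constant directions.} We show that for each $B\in W$ there is a unit vector $\xi\in\R^d$ such that
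\begin{equation}\label{eq:wave}
\dist_Z\bigl(\zeta\sin(n\xi\cdot x)B,\E\bigr)\to0\qquad\text{for all }\zeta\in L_\infty(Q).
\end{equation}
By approximation it suffices to consider $\zeta\in C_c^\infty(Q)$. If $B=(0,\Sigma)$, we choose $\xi$ with $\Sigma\xi=\mu\xi$ for some $\mu\in\R$. Then
\[
\Div\bigl(\zeta\sin(n\xi\cdot x)\Sigma\bigr)=\nabla\bigl(\mu\zeta\sin(n\xi\cdot x)\bigr)+\sin(n\xi\cdot x)(\Sigma-\mu\,\mathrm{id})\nabla\zeta
\]
tends to zero in $X'$, and \eqref{eq:wave} follows from \eqref{eq:HB}.

Let $d=2$ and $B=(A,0)$. Every $A\in Y$ has the form $\frac\mu2(\xi^\perp\otimes\xi+\xi\otimes\xi^\perp)$ with $|\xi|=1$ and $\mu\in\R$. The solenoidal fields $w_n=-\mu n^{-2}\nabla^\perp(\zeta\sin(n\xi\cdot x))$ have compact support in $Q$. They satisfy $\eps(w_n)=\zeta\sin(n\xi\cdot x)A+O(1/n)$ and $\partial_tw_n=O(1/n)$ uniformly. Again \eqref{eq:HB} gives \eqref{eq:wave}.

\textbf{Step 2: Superposition.} Let $\delta>0$. Choose a finite Lipschitz partition of unity $(\psi_k)_{k\ge1}$ on $W$ whose supports have diameter at most $\delta$, such that at most $N=N(d)$ of its functions are non-zero at any point. Pick $B_k$ in the support of $\psi_k$, let $\xi_k$ be the vector from Step 1, and set
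\[
\phi_n(x,B)=\sum_k\psi_k(B)\sin(nk\,\xi_k\cdot x).
\]
Fix $b\in\mathscr A$. The field $h_n(b)$ differs from $\sum_k\psi_k(b)\sin(nk\,\xi_k\cdot x)B_k$ by at most $\delta$. Hence $\limsup_n\dist_Z(h_n(b),\E)\le C\delta$. The vectors $k\xi_k$ have distinct lengths. So the Riemann--Lebesgue lemma gives $h_n(b)\wto0$ and
\[
\int_Q|h_n(b)|^2\to\frac12\int_Q|b|^2\sum_k\psi_k(b)^2\ge\frac1{2N}\int_Q|b|^2 .
\]
The maps $b\mapsto h_n(b)$ are equicontinuous from $L_1(Q;W)$ to every $L_m(Q)$, $m<\infty$. Thus the three statements hold uniformly on $\mathscr A$. We conclude by letting $\delta=\delta_n$ tend to zero sufficiently slowly.
\end{proof}

\subsection{Perturbation of a Feedback}
From now on $\Gamma$ satisfies the hypotheses of Theorem \ref{thm:main}. For $z\in Z$ with values in $\D(\Rs)$ we set
\[
J(z)=\int_Qj(z).
\]

\begin{proposition}\label{prop:perturb}
For every $\alpha>0$ there is $\kappa>0$ such that each feedback $F$ admits a sequence of feedbacks $F_n$ with the following property. If $z_n\in\Sol(F_n)$ and $z_n\wto z$ along a subsequence, then
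\begin{enumerate}[label=(\roman*)]
\item $z\in\Sol(F)$;
\item if $J(z)\ge\alpha$, then $\limsup\|z_n-z\|\ge\kappa$ along this subsequence.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Choice of the amplitudes.} Let $\rho=\min\{1,\alpha/(6|Q|)\}$. Choose $L$ such that $|\{|z|>L\}|\le\alpha/3$ for all $z\in\Zs$. These two numbers do not depend on $F$. Let $\lambda_0$ be a bound for $F$ in $L_\infty$. By Lemma \ref{lem:foliation}(i),
\[
A=\{a\in G_\lambda:|\lambda|\le\lambda_0,\ |a|\le L,\ j(a)\ge2\rho\}
\]
is a compact subset of $\B$. Since $j\le1$, we have
\begin{equation}\label{eq:mass}
|\{z\in\D(A)\}|\ge\alpha/3\qquad\text{if }z\in\Sol(F)\text{ and }J(z)\ge\alpha .
\end{equation}
By Lemma \ref{lem:segments}, the open sets $O_i=\{a:a+[-\rho,\rho]e_i\subset\B\}$, $i=1,2$, cover $A$. If $d\ge3$, then $O_2$ alone covers $A$. Choose $\chi_i\in C_c(O_i;[0,1])$ with $\chi_1+\chi_2=1$ on $A$, and with $\chi_1=0$ if $d\ge3$. For $z=(s\omega,\tau\omega)$ we define the $W$-valued observables
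\[
\beta_1(z)=\rho\chi_1(s,\tau)\,(\omega,0),\qquad\beta_2(z)=\rho\chi_2(s,\tau)\,(0,\omega).
\]
All points $z+\vartheta\beta_i(z)$ with $\beta_i(z)\ne0$ and $|\vartheta|\le1$ lie in one compact set $D_0\subset\D(\B)$.

We use the two observables on alternating stripes. Let $E_1=Q\cap\{\sin(mx_1)>0\}$ and $E_2=Q\setminus E_1$, and put
\[
b[v]=1_{E_1}\beta_1[v]+1_{E_2}\beta_2[v],\qquad v\in\K .
\]
By Lemma \ref{lem:T}, the functions $|\beta_i[v]|^2$ form a compact subset of $L_1(Q)$. We can therefore fix $m$ so large that
\[
\int_Q|b[v]|^2\ge\frac12\int_Q\bigl(|\beta_1[v]|^2+|\beta_2[v]|^2\bigr)-\frac{\rho^2\alpha}{24}\qquad\text{for all }v\in\K .
\]
On $\D(A)$ we have $|\beta_1|^2+|\beta_2|^2\ge\rho^2/2$. For $z\in\Sol(F)$ we have $\beta_i[u]=\beta_i(z)$. Hence \eqref{eq:mass} gives
\begin{equation}\label{eq:amplitude}
\int_Q|b[u]|^2\ge\frac{\rho^2\alpha}{24}\qquad\text{if }z\in\Sol(F)\text{ and }J(z)\ge\alpha .
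\end{equation}

\textbf{Step 2: Definition of $F_n$.} Let $\phi_n$ be given by Lemma \ref{lem:laminate} for the compact set $\mathscr A=\{b[v]:v\in\K\}$. For $z\in\D(\B)$ and $|\vartheta|\le1$ set
\[
\gamma_i(z)(\vartheta)=\Lambda(z+\vartheta\beta_i(z))-\Lambda(z).
\]
Extended by zero, $\gamma_i$ is an observable with values in $C([-1,1])$. For $v\in\K$ we define
\[
F_n(v)=F(v)+\sum_{i=1}^21_{E_i}\,\gamma_i[v]\bigl(\phi_n(x,b[v])\bigr).
\]
By Lemma \ref{lem:T}, this is a continuous map from $\K$ to $L_1(Q)$ with values in a ball of $L_\infty(Q)$. Since the ball is convex, Dugundji's theorem extends $F_n$ to a feedback. The construction ensures that
\begin{equation}\label{eq:onlaw}
\bar z+h_n(b[v])\in\M_{F_n(v)}\qquad\text{for all }v\in\K\text{ and }\bar z\in\Ts(v).
\end{equation}
Indeed, where $b[v]=0$ we have $F_n(v)=F(v)$. Where $b[v]\ne0$ we have $F(v)=\Lambda(\bar z)$, and thus $F_n(v)=\Lambda(\bar z+h_n(b[v]))$. Moreover, if $\varpi$ is a modulus of continuity of $\Lambda$ on $D_0$, then
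\begin{equation}\label{eq:modulus}
|F_n(v)-F(v)|\le\varpi(|b[v]|),\qquad v\in\K .
\end{equation}

\textbf{Step 3: Every solution follows the laminate.} Let $z_n\in\Sol(F_n)$ and $z_n\wto z$. We do not relabel subsequences. We have $z\in\Zs$ and $u_n\to u$ in $\K$. Choose $\bar z_n\in\Ts(u_n)$. By Lemma \ref{lem:T} we may assume that $\bar z_n\wto\bar z\in\Ts(u)$, and we have $b[u_n]\to b[u]$ in $L_1$. Put
\[
h_n=h_n(b[u_n]),\qquad\tilde z_n=\bar z_n+h_n,\qquad E=\{b[u]\ne0\}.
\]
Both $z_n$ and $\bar z_n$ belong to $\Cs(u_n\otimes u_n)$. So the convective terms cancel, and $z_n-\bar z_n\in\E$. By Lemma \ref{lem:laminate}, the distance of the bounded sequence $z_n-\tilde z_n$ to $\E$ tends to zero. Hence $\limsup\int_Q\Pi(z_n-\tilde z_n)\le0$ by \eqref{eq:E}. On the other hand, $z_n$ and $\tilde z_n$ both take values in $\M_{F_n(u_n)}$ by \eqref{eq:onlaw}. The integrand is therefore non-negative, and
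\[
\Pi(z_n-\tilde z_n)\to0\qquad\text{in }L_1(Q).
\]

By Lemma \ref{lem:foliation}(ii) and compactness, for all $\delta,L'>0$ the function $\Pi(z'-z'')$ has a positive lower bound on
\[
\{(z',z''):z''\in D_0,\ z'\in\M_{\Lambda(z'')},\ |z'|\le L',\ |z'-z''|\ge\delta\}.
\]
We have $\tilde z_n\in D_0$ where $b[u_n]\neq0$, and $|E\cap\{b[u_n]=0\}|\to0$. Since $z_n$ is bounded in $Z$, it follows that $z_n-\tilde z_n\to0$ in measure on $E$. Next, we apply Lemma \ref{lem:T} to an observable that equals the identity on $D_0$. This shows that $\bar z_n\to\bar z$ in measure on $E$. Altogether,
\begin{equation}\label{eq:follow}
z_n-\bar z-h_n\to0\qquad\text{in }L_1(E).
\end{equation}

\textbf{Step 4: Conclusion.} Since $h_n\wto0$, \eqref{eq:follow} gives $z=\bar z\in\M_{F(u)}$ on $E$. On $Q\setminus E$ we have $F_n(u_n)\to F(u)$ in measure by \eqref{eq:modulus}. Lemma \ref{lem:stability} gives $z\in\M_{F(u)}$ there as well. This proves (i).

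We have $|h_n|\le|b[u_n]|\le1$, and in particular $h_n\to0$ in $L_1(Q\setminus E)$. If $J(z)\ge\alpha$, then \eqref{eq:follow}, Lemma \ref{lem:laminate} and \eqref{eq:amplitude} yield
\[
\liminf\int_Q|z_n-z|\ge\liminf\int_Q|h_n|^2\ge c_d\int_Q|b[u]|^2\ge\frac{c_d\rho^2\alpha}{24}.
\]
Since $Z$ embeds into $L_1$, this proves (ii) with a constant $\kappa$ that does not depend on $F$.
\end{proof}

\section{Existence of Weak Solutions}\label{sec:proof}

Open sets and closures in $\Zs$ refer to the weak topology.

\begin{proposition}\label{prop:minimax}
Let $F$ be a feedback, and let $U\subset\Zs$ be an open set containing $\Sol(F)$. Then $U$ contains a solution for $\Gamma\setminus\B$.
\end{proposition}

\begin{proof}
\textbf{Step 1: A max-min construction.} Set $U_1=U$. Suppose that $U_k$ is open and contains the solution set of some feedback. Define
\[
m_k=\sup\Bigl\{\min_{z\in\Sol(F')}\|z\|:F'\text{ is a feedback with }\Sol(F')\subset U_k\Bigr\}<\infty .
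\]
The minima exist by Proposition \ref{prop:feedback}. Choose a feedback $F^k$ such that $\Sol(F^k)$ is contained in the open set $U_k\cap\{\|z\|>m_k-1/k\}$. Then choose an open set $U_{k+1}$ with
\begin{equation}\label{eq:nested}
\Sol(F^k)\subset U_{k+1}\subset\overline{U_{k+1}}\subset U_k\cap\{\|z\|>m_k-1/k\}.
\end{equation}
The sequence $m_k$ is non-increasing. We denote its limit by $m$.

\textbf{Step 2: Solutions with small defect.} We claim that, for each $\alpha>0$ and all sufficiently large $k$, there is $z\in\Sol(F^k)$ with $\|z\|\le m_k$ and $J(z)<\alpha$.

Let $\kappa$ be as in Proposition \ref{prop:perturb}. By uniform convexity there is $\eta>0$ such that
\[
\|\tfrac12(z+z')\|\le\max\{\|z\|,\|z'\|\}-\eta\qquad\text{for }z,z'\in\Zs\text{ with }\|z-z'\|\ge\kappa/2 .
\]
Let $k>1/\eta$, and let $F_n$ be the feedbacks that Proposition \ref{prop:perturb} associates with $F^k$. By part (i) of that proposition and the compactness of $\Zs$, we have $\Sol(F_n)\subset U_k$ for large $n$. By the definition of $m_k$, there are $z_n\in\Sol(F_n)$ with $\|z_n\|\le m_k$. A subsequence converges weakly to some $z\in\Sol(F^k)$, and $\|z\|\le m_k$. Suppose that $J(z)\ge\alpha$. Then $\|z_n-z\|\ge\kappa/2$ along a further subsequence, and
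\[
\|z\|\le\liminf\|\tfrac12(z_n+z)\|\le m_k-\eta<m_k-1/k .
\]
This contradicts \eqref{eq:nested} and proves the claim.

\textbf{Step 3: Strong convergence.} Step 2 provides $k_i\to\infty$ and $z^i\in\Sol(F^{k_i})$ with $\|z^i\|\le m_{k_i}$ and $J(z^i)\to0$. Along a subsequence, $z^i\wto z\in\Zs$. By \eqref{eq:nested}, the limit lies in every $\overline{U_{k+1}}$. Hence $z\in U$ and
\[
\|z\|\ge m\ge\limsup\|z^i\|.
\]
Since $Z$ is uniformly convex, $z^i\to z$ strongly. Therefore $z$ takes values in the closed set $\D(\Rs)$, and $J(z)=0$. This means that $z\in\D(\Gamma\setminus\B)$ almost everywhere. As an element of $\Zs$, the pair $z$ has all the other properties required in Definition \ref{def:sol}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
For (i), let $G$ be the graph of $y_+$, let $\theta=1$, and apply Proposition \ref{prop:minimax} with $F=0$ and $U=\Zs$.

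For (ii), note that $\Zs$ depends on neither $G$ nor $\theta$. Fix a metric for its weak topology. For $\theta=1/n$, we apply Proposition \ref{prop:minimax} with $F=0$ and the $1/n$-neighbourhood of $\Sol(0)$. We obtain a solution $z_n$ for $\Gamma\setminus\B$ at distance less than $1/n$ from a solution $z_n'$ for the curve $G_0$ belonging to this $\theta$. Along a subsequence, $z_n$ and $z_n'$ converge weakly to the same $z\in\Zs$, and $z_n'$ generates a Young measure. By \eqref{eq:g0} and \eqref{eq:Mlambda}, this measure is supported in $\D(G)$. Corollary \ref{cor:divcurl}(ii) shows that $z$ is a solution for $G$.
\end{proof}

\section{Consistency of Data-Driven Solutions and PDE Solutions}\label{sec:consistency}

A weak limit of solutions for $\Gamma$ is a zero of the relaxed data-driven functional. We now discuss when such limits are solutions themselves. Throughout this section we consider the time-dependent problem.

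\begin{lemma}\label{lem:test}
Let $G$ be a monotone flow curve, let $(s,\tau)$ be the only point of $G$ with first coordinate $s>0$, and let $\omega\in Y$ with $|\omega|=1$. Then there are $u_0$, $f$ and a ball $B\subset\Omega$ such that every solution for $G$ equals $(s\omega,\tau\omega)$ in $(0,T)\times B$.
\end{lemma}

\begin{proof}
By cutting off a skew-symmetric potential of $x\mapsto s\omega x$, we find a solenoidal $u_0\in C_c^\infty(\Omega;\R^d)$ with $\eps(u_0)=s\omega$ in a ball $B$. Choose a bounded measurable $\sigma_0$ with $z_0=(\eps(u_0),\sigma_0)\in\D(G)$, and set $f=\Div(u_0\otimes u_0-\sigma_0)$. Let $z$ be a solution for $G$ and put $w=u-u_0$. Testing \eqref{eq:weak} with $u_0$ and subtracting the result from \eqref{eq:energy} gives
\[
\tfrac12\|w(t)\|_H^2+\int_0^t\!\!\int_\Omega\Pi(z-z_0)\le-\int_0^t\!\!\int_\Omega(w\otimes w)\cdot\nabla u_0 .
\]
Since $\Pi(z-z_0)\ge0$, Gronwall's lemma shows that $w=0$. The stress in $B$ is then determined by $G$.
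\end{proof}

\begin{corollary}\label{cor:consistency}
Let $\Gamma$ be as in Theorem \ref{thm:main} and have empty interior. If $\Gamma$ is monotone, then the set of solutions for $\Gamma$ is weakly closed for all data. If $\Gamma$ is not monotone, then there are $u_0$ and $f$ for which this set is infinite and not weakly closed.
\end{corollary}

\begin{proof}
The first assertion is the known consistency of monotone laws. It follows from \eqref{eq:AL} and Corollary \ref{cor:divcurl}. If $\Gamma$ is not monotone, the open set $\B$ is non-empty, and we can choose $a\in\B\setminus\Gamma$. Fix a foliation as in Section \ref{sec:geometry}. By Lemma \ref{lem:foliation}, $a$ is the only point of $G_{\Lambda(a)}$ with its first coordinate. Take the data from Lemma \ref{lem:test} for this curve. By Theorem \ref{thm:main}(ii), a sequence of solutions for $\Gamma$ converges weakly to a pair that lies outside $\D(\Gamma)$ in $(0,T)\times B$.
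\end{proof}

Finally, we show why the dimension matters. For $d=3$ we call a strain \emph{uniaxial} if it is a positive multiple of $\eta=\pm\sqrt{3/2}\,(e\otimes e-\frac13\mathrm{id})$ with $|e|=1$. Such strains stay away from the simple shears, and this can suppress all oscillations.

\begin{proposition}\label{prop:rigid}
Let $d=3$ and $p=2$. There is a smooth non-monotone flow curve $\Gamma=\{\tau=\phi(s)\}$ such that every weak limit $(\eps,\sigma)$ of solutions for $\Gamma$ belongs to $\D(\Gamma)$ almost everywhere on the set where $\eps$ is uniaxial. For every monotone flow curve $G\subset\Rs$ there are data for which the conclusion of Theorem \ref{thm:main}(ii) fails.
\end{proposition}

\begin{proof}
Choose $\psi\in C_c^\infty((-1,1))$ with $\min\psi'=-11/10$. For small $\delta>0$, let $\phi(s)=s+\delta\psi((s-1)/\delta)$ and $S(\eps)=\phi(|\eps|)\eps/|\eps|$. We claim that for $\eps=s\eta$ with $s>0$ and $|\eta|=1$, and for all $A\in Y$,
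\begin{equation}\label{eq:garding}
(S(\eps+A)-S(\eps))\cdot A\ge(1-C\sqrt\delta)|A|^2-\tfrac{11}{10}(A\cdot\eta)^2 .
\end{equation}
The map $S_1(\eps')=S(\eps')-\eps'$ is bounded by $C\delta$. This proves \eqref{eq:garding} for $|A|\ge\sqrt\delta$. The derivative of $S_1$ vanishes unless $||\eps'|-1|<\delta$. There it equals $\psi'((|\eps'|-1)/\delta)\,\omega\otimes\omega+O(\delta)$ with $\omega=\eps'/|\eps'|$. If $|A|<\sqrt\delta$, then $|\omega-\eta|\le C\sqrt\delta$ at all such points of the segment $[\eps,\eps+A]$. Integration along this segment gives \eqref{eq:garding}.

Let $\eta$ be a uniaxial unit strain, and let $A=\frac12(a\otimes\xi+\xi\otimes a)$ with $a\perp\xi$. Then
\[
(A\cdot\eta)^2=\tfrac32(a\cdot e)^2(\xi\cdot e)^2\le\tfrac38|a|^2|\xi|^2=\tfrac34|A|^2 .
\]
By Plancherel's theorem, $A\mapsto\frac34|A|^2-(A\cdot\eta)^2$ is thus quasiconvex with respect to strains of solenoidal fields.

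Let $\nu$ be the Young measure of a sequence of solutions for $\Gamma$ with weak limit $(\eps,\sigma)$, and write $A=\eps'-\eps$, where $\eps'$ is the strain variable of $\nu$. Jensen's inequality for such measures \cite[Theorem 4.1]{FM} gives $\langle\nu,(A\cdot\eta)^2\rangle\le\frac34\langle\nu,|A|^2\rangle$. This holds almost everywhere for a countable dense set of uniaxial $\eta$, and hence for all of them. Where $\eps$ is uniaxial, Lemma \ref{lem:divcurl} and \eqref{eq:garding} yield
\[
0=\bigl\langle\nu,(S(\eps+A)-S(\eps))\cdot A\bigr\rangle\ge\bigl(\tfrac7{40}-C\sqrt\delta\bigr)\langle\nu,|A|^2\rangle .
\]
For small $\delta$ it follows that $\nu$ is a Dirac mass there, and so $\sigma=S(\eps)$.

The function $\phi$ is strictly decreasing on an interval. A monotone flow curve $G$ meets this part of $\Gamma$ at most once, and it is single-valued over all but countably many $s$. Hence Lemma \ref{lem:test} applies with some $(s,\tau)\in G\setminus\Gamma$ and a uniaxial $\omega$. For the resulting data, no solution for $G$ is a weak limit of solutions for $\Gamma$.
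\end{proof}

\end{document}
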